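\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\sigmaa}{\sigma_{\mathrm{a}}}
\newcommand{\sigmac}{\sigma_{\mathrm{c}}}
\newcommand{\sigmam}{\sigma_{\mathrm{m}}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\OO}{\mathscr{O}}

\begin{document}
\title[Higher mean values and order in $\HH^2$]{Higher mean values and order in the Hardy space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Dirichlet series with square-summable coefficients continues analytically to the right half-plane with order at most $\beta$. Brevig and Kouroupis proved that its mean square exists for $\sigma>\frac{\beta}{1+2\beta}$. We prove that its $p$th power mean exists, and has the expected value, for
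\[\sigma>\max\left(\frac{\beta}{1+2\beta},\,\frac12-\frac1{2p\beta}\right),\]
provided that $\beta\geq\frac14$ or $p\leq4$. This half-plane is optimal. So is the threshold $\frac14$: for every smaller $\beta>0$ the statement fails for some $p$. We also study order and convergence in combination, and obtain counterexamples of arbitrarily small order to a question of McCarthy.
\end{abstract}


\maketitle

\section{Introduction}
For $0<p<\infty$, the Hardy space $\HH^p$ is the completion of the Dirichlet polynomials with respect to
\[\|P\|_{\HH^p}^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|P(it)|^p\,dt.\]
The Bohr lift identifies this quantity with an $L^p$ integral over the infinite-dimensional torus (see \cite{Bayart}), and $f(s)=\sum_{n\geq1}a_nn^{-s}$ is in $\HH^2$ precisely when $\sum_{n\geq1}|a_n|^2<\infty$. We write $s=\sigma+it$ and $\mathbb{C}_\kappa=\{s:\sigma>\kappa\}$.

If $f$ is in $\HH^2$ and $\sigma>0$, then the divisor bound places the translate $f(\sigma+\cdot)$ in every $\HH^p$. When $f$ continues analytically to $\mathbb{C}_0$, we can therefore ask for which $\sigma$ and $p$ we have the mean value formula
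\begin{equation}\label{eq:mvf}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt=\|f(\sigma+\cdot)\|_{\HH^p}^p.
\end{equation}
Let $\sigma_p(f)$ be the infimum of the numbers $\kappa\geq0$ such that \eqref{eq:mvf} holds for all $\sigma>\kappa$. Carlson's theorem, extended from $p=2$ to $p\geq1$ in \cite{BK25}, gives \eqref{eq:mvf} once the means are known to be uniformly bounded in a half-plane. We are interested in what follows from the order of growth alone.

For $\beta>0$, let $\OO_\beta$ consist of those $f$ in $\HH^2$ that have an analytic continuation of finite order to $\mathbb{C}_0$ whose Lindel\"of order function satisfies $\mu_f(\sigma)\leq\beta$ for all $\sigma>0$. By the Phragm\'en--Lindel\"of principle, this means that
\begin{equation}\label{eq:order}
f(s)\ll_\varepsilon(1+|t|)^{\beta+\varepsilon},\qquad\sigma\geq\varepsilon,
\end{equation}
for every $\varepsilon>0$. For such $f$ we have $\sigma_2(f)=\max(\sigmam(f),0)$, where $\sigmam$ is Titchmarsh's mean value abscissa. Brevig and Kouroupis \cite[Theorems~1 and~4]{BK26} recently proved that
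\begin{equation}\label{eq:BK}
\sigma_2(f)\leq\frac{\beta}{1+2\beta}
\end{equation}
for every $f$ in $\OO_\beta$, and that equality can occur. A classical relative of \eqref{eq:BK} is Carlson's bound for the powers of the zeta function \cite[\S7.9]{Titchmarsh}.

Although the abscissa in \eqref{eq:BK} cannot be lowered, the exponent $2$ can always be raised. Set
\[B(p,\beta)=\max\left(\frac{\beta}{1+2\beta},\,\frac12-\frac1{2p\beta}\right),\]
and note that the two entries are equal at $p=2+\frac1\beta$.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and $0<p<\infty$, and suppose that $\beta\geq\frac14$ or $p\leq4$. Then every $f$ in $\OO_\beta$ satisfies
\begin{equation}\label{eq:main}
\sigma_p(f)\leq B(p,\beta).
\end{equation}
\end{theorem}

Thus, with no change in the hypothesis or in the half-plane, the exponent $2$ in \eqref{eq:BK} may be replaced by $2+\frac1\beta$ if $\beta\geq\frac14$, and by $4$ if $\beta<\frac14$. For comparison, applying \eqref{eq:BK} to the powers of $f$ gives $\sigma_{2k}(f)\leq\frac{k\beta}{1+2k\beta}$, which is larger than $B(2k,\beta)$ for every $k\geq2$.

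The proof rests on the large values method of Hal\'asz and Montgomery \cite[Chapter~8]{Montgomery} and on Huxley's subdivision argument \cite{Huxley}. These are established tools for moments of specific $L$-functions; see \cite[Chapter~8]{Ivic} and, for a recent example, \cite{PC}. Our point is that they lead to the exact answer for the class $\OO_\beta$. Since the main term can be handled without any loss, we also reach the boundary line when the $\varepsilon$ in \eqref{eq:order} is absent.

\begin{theorem}\label{thm:endpoint}
Fix $\beta>0$ and $0<p<\infty$, and suppose that $\beta>\frac14$ or $p<4$. If $f$ in $\HH^2$ has an analytic continuation to $\mathbb{C}_0$ with
\begin{equation}\label{eq:bigO}
f(s)\ll(1+|t|)^\beta,\qquad\sigma>0,
\end{equation}
then \eqref{eq:mvf} holds for every $\sigma\geq B(p,\beta)$.
\end{theorem}

Neither theorem holds with a smaller abscissa, and one function shows this for all exponents at once.

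\begin{theorem}\label{thm:sharp}
For every $\beta>0$ there is an $f$ in $\OO_\beta$ which satisfies \eqref{eq:bigO} and has $\sigma_p(f)\geq B(p,\beta)$ for all $0<p<\infty$.
\end{theorem}

One might suspect that the number $\frac14$ in Theorem~\ref{thm:main} only reflects the limits of Huxley's estimate. In fact the answer changes there.

\begin{theorem}\label{thm:threshold}
For every $0<\beta<\frac14$ there is an $f$ in $\OO_\beta$ such that
\[\sigma_p(f)\geq\frac{\beta}{1+2\beta}\left(1+(1-2\beta)\Big(1-\frac6p\Big)\right)\]
for all $0<p<\infty$. In particular, \eqref{eq:main} fails for $6<p\leq2+\frac1\beta$.
\end{theorem}

Here we start from Bourgain's observation \cite{Bourgain} (see also \cite[\S3.3]{Guth}) that a Dirichlet polynomial supported on a short interval resembles a geometric sum. His polynomial cannot be used as it stands, since its large values recur at small heights, where the order assumption forbids them. We lengthen the interval and move the large values upwards, so that the curvature of the logarithm disperses them at small heights. Theorems~\ref{thm:main} and~\ref{thm:threshold} combine as follows.

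\begin{corollary}\label{cor:iff}
The bound \eqref{eq:main} holds for all $f$ in $\OO_\beta$ and all $0<p<\infty$ if and only if $\beta\geq\frac14$. For $p>2$, the bound $\sigma_p(f)\leq\frac1p$ holds for all $f$ in $\OO_{1/(p-2)}$ if and only if $p\leq6$.
\end{corollary}

Below the threshold, $B(p,\beta)$ remains the optimal bound outside a bounded interval of exponents. This interval shrinks to the point $6$ as $\beta\to\frac14$.

\begin{theorem}\label{thm:small}
Fix $0<\beta<\frac14$. The bound \eqref{eq:main} holds for every $f$ in $\OO_\beta$ if
\[p\leq\max\left(4,\,\frac{2+4\beta}{1-2\beta}\right)\qquad\text{or}\qquad p\geq\min\left(\frac4\beta-10,\ \frac1\beta+2\Big\lceil\frac1{4\beta}\Big\rceil\right).\]
\end{theorem}

We have not been able to determine the optimal bound for the remaining exponents. By Theorem~\ref{thm:threshold}, a positive answer to the next question would identify the largest exponent allowed in \eqref{eq:BK} as $\min(6,2+\frac1\beta)$ for every $\beta>0$.

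\begin{problem}
Let $0<\beta<\frac14$. Is $\sigma_6(f)\leq\frac{\beta}{1+2\beta}$ for every $f$ in $\OO_\beta$?
\end{problem}

We next bring in the abscissae $\sigmac(f)$ and $\sigmaa(f)$ of convergence and absolute convergence. Landau \cite[\S226, Satz~41]{Landau} proved that $\sigmam\leq\frac12(\sigmac+\sigmaa)$. As $\sigmaa\leq\frac12$ in $\HH^2$, it follows that if $\sigmac(f)\leq\theta$ for some $\theta>-\frac12$, then
\begin{equation}\label{eq:landau}
\sigma_2(f)\leq\frac{1+2\theta}4.
\end{equation}
This bound is optimal by \cite[Theorem~6]{BK26}, which thereby answers in the negative McCarthy's question of whether $\sigmac(f)\leq0$ forces $\sigmam(f)\leq0$ in $\HH^2$.

The assumptions on order and on convergence are treated separately in \cite{BK26}. To treat them together, let $\Phi=\Phi_{\beta,\theta}$ be the largest convex nonincreasing function on $[0,\infty)$ such that
\begin{equation}\label{eq:Phi}
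\Phi(0)\leq\frac12,\qquad\Phi\left(\frac{\beta}{1+2\beta}\right)\leq\frac{\beta}{1+2\beta},\qquad\Phi\left(\frac12\right)\leq\frac{1+2\theta}4.
\end{equation}

\begin{theorem}\label{thm:joint}
Fix $\beta>0$ and $-\frac12<\theta\leq\frac12$.
\begin{enumerate}
\item[(a)] Suppose that $\beta\geq\frac14$ or $p\leq2$. If $f$ is in $\OO_\beta$ and $\sigmac(f)\leq\theta$, then $\sigma_p(f)\leq\Phi(1/p)$.
\item[(b)] There is an $f$ in $\OO_\beta$ with $\sigmac(f)\leq\theta$ such that $\sigma_p(f)\geq\Phi(1/p)$ for all $0<p\leq2+\frac1\beta$. If $\beta\geq\frac12$, then this holds for all $0<p<\infty$.
\end{enumerate}
\end{theorem}

For $p>2$ the two assumptions can reinforce each other. If $\beta=\frac34$, $\theta=0$, and $p=3$, then they give $\frac3{10}$ and $\frac13$ separately, but $\frac7{24}$ together. For $p\leq2$ there is no such gain, since $\Phi(1/p)=\min(\frac{\beta}{1+2\beta},\frac{1+2\theta}4)$. The case $\theta=0$ reads as follows.

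\begin{corollary}\label{cor:mccarthy}
For every $\beta>0$ there is an $f$ in $\OO_\beta$ with $\sigmac(f)\leq0$ and
\[\sigma_p(f)=\min\left(\frac{\beta}{1+2\beta},\,\frac14\right),\qquad0<p\leq2.\]
\end{corollary}

Two necessary conditions for $\sigmam(f)\leq0$ are noted in \cite{BK26}: that $\sigmac(f)\leq0$, and that $\mu_f(\sigma)\leq\frac12$ for $\sigma>0$. Each example constructed there violates one of them. Corollary~\ref{cor:mccarthy} with $\beta=\frac12$ shows that even both together imply nothing better than $\sigmam(f)\leq\frac14$.

\subsection*{Organization}
Section~\ref{sec:upper} establishes the upper bounds in Theorems~\ref{thm:main}, \ref{thm:endpoint}, and~\ref{thm:small}. The constructions behind Theorems~\ref{thm:sharp} and~\ref{thm:threshold} occupy Section~\ref{sec:lower}. Section~\ref{sec:joint} draws on both to prove Theorem~\ref{thm:joint}.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:endpoint}, and~\ref{thm:small}}\label{sec:upper}
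For $T\geq1$ we write
\[\|g\|_{p,T}=\left(\frac1{2T}\int_{-T}^T|g(t)|^p\,dt\right)^{1/p}.\]
Implied constants may depend on $f$ and on fixed parameters such as $\beta$, $p$, $\sigma$, and $\varepsilon$, but not on the variables $N$, $T$, $V$, and $K$. If $F(t)=\sum_{n\leq N}b_nn^{-it}$, then $\|F\|$ denotes the $\ell^2$ norm of the coefficients. The mean value theorem \cite[Theorem~6.1]{Montgomery} and the divisor bound give
\begin{equation}\label{eq:mvt}
\int_I|F(t)|^2\,dt\ll(|I|+N)\|F\|^2\qquad\text{and}\qquad\|F^k\|\ll_{k,\varepsilon}N^\varepsilon\|F\|^k
\end{equation}
for every interval $I$. By a \emph{block of length $N$} we mean a polynomial of this kind supported on $N/2\leq n\leq2N$. A block satisfies $|F(t)|\leq2N^{1/2}\|F\|$.

Our first step is to cut $f$ into blocks. Let $N$ run through $1,2,4,\ldots$, and fix a smooth function $w\geq0$, supported in $[\frac12,2]$, with $\sum_Nw(x/N)=1$ for $x\geq1$. Its Mellin transform $W(z)=\int_0^\infty w(x)x^{z-1}\,dx$ is entire and decays rapidly in vertical strips. Given $f(s)=\sum_{n\geq1}a_nn^{-s}$ in $\OO_\beta$ and $\sigma>0$, put
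\[F_N(t)=\sum_{n=1}^\infty a_n\,w\Big(\frac nN\Big)\Big(\frac nN\Big)^{-\sigma}n^{-it}.\]
Then $\sum_N\|F_N\|^2<\infty$. Moreover,
\begin{equation}\label{eq:mellin}
F_N(t)=\frac1{2\pi}\int_{-\infty}^\infty f(\kappa+i(t+y))\,W(\kappa-\sigma+iy)\,N^{\kappa+iy}\,dy.
\end{equation}
This holds for $\kappa>\frac12$ by Mellin inversion, and hence for all $\kappa>0$ by Cauchy's theorem and \eqref{eq:order}.

\begin{lemma}\label{lem:criterion}
Let $f$ be in $\OO_\beta$, and let $\sigma>0$ and $1\leq p<\infty$. If
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\,\sup_{T\geq1}\,\Big\|\sum_{N>K}N^{-\sigma}|F_N|\Big\|_{p,T}=0,
\end{equation}
then \eqref{eq:mvf} holds at $\sigma$ for every exponent $0<q\leq p$.
\end{lemma}

\begin{proof}
Let $f_N(s)=\sum_na_nw(n/N)n^{-s}$, so that $f_N(\sigma+it)=N^{-\sigma}F_N(t)$. By \eqref{eq:mellin} with small $\kappa$, the series $\sum_Nf_N$ converges locally uniformly in $\mathbb{C}_0$. Its sum is $f$, since this is so in $\mathbb{C}_{1/2}$. Put $S_K=\sum_{N\leq K}f_N$. By \eqref{eq:tail}, we have $\|(f-S_K)(\sigma+i\cdot)\|_{q,T}\to0$ uniformly in $T$ as $K\to\infty$. The second estimate in \eqref{eq:mvt} shows that $S_K(\sigma+\cdot)\to f(\sigma+\cdot)$ in $\HH^q$. Since \eqref{eq:mvf} holds for $S_K$ by definition, it follows for $f$ from the triangle inequality, applied to $q$th powers when $q<1$.
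\end{proof}

The next lemma is the Hal\'asz--Montgomery--Huxley estimate. We give the proof because we need a version without logarithmic factors.

\begin{lemma}\label{lem:large}
Let $F$ be a block of length $N$ with $\|F\|=1$. For $V>0$, set $m(V)=\min(1,NV^{-4},N^4V^{-12})$. Then
\[\int_{\{|t|\leq T\,:\,|F(t)|>V\}}|F(t)|^2\,dt\ll N+Tm(V).\]
\end{lemma}

\begin{proof}
Fix a smooth $\omega\geq0$, supported in $[\frac14,4]$, with $\omega\geq1$ on $[\frac12,2]$. We claim that $Z(u)=\sum_n\omega(n/N)n^{iu}$ satisfies
\begin{equation}\label{eq:Z}
|Z(u)|\leq\frac{CN}{(1+|u|)^2}+C\min\big(|u|^{1/2},\,N^{1/2}|u|^{1/6}\big)
\end{equation}
for some $C\geq1$. For $|u|\leq N$, Poisson summation and integration by parts give the first term, since $|u|/(2\pi x)\leq2/\pi<1$ on the support of $\omega(x/N)$. For $|u|\geq N$, the second derivative test \cite[Theorem~5.9]{Titchmarsh} gives $Z(u)\ll|u|^{1/2}$, which suffices up to $|u|=N^{3/2}$. Beyond this point, the third derivative test \cite[Theorem~5.11]{Titchmarsh} gives
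\[Z(u)\ll N^{1/2}|u|^{1/6}+N|u|^{-1/6}\ll N^{1/2}|u|^{1/6}.\]

Let $L=(2C)^{-6}\max(V^4,V^{12}N^{-3})$, so that the second term in \eqref{eq:Z} is at most $V^2/2$ for $|u|\leq L$. Let $E$ be the part of an interval of length $L$ on which $|F|>V$, and put
\[A=\int_E|F(t)|^2\,dt=\sum_nb_n\int_E\overline{F(t)}\,n^{-it}\,dt.\]
Since $\int_E|F|\leq A/V$, the Cauchy--Schwarz inequality and \eqref{eq:Z} yield
\[A^2\leq\int_E\int_E|F(t)||F(u)||Z(u-t)|\,dt\,du\leq2CNA+\frac{A^2}2.\]
Hence $A\leq4CN$. Covering $[-T,T]$ by at most $1+2T/L$ intervals of length $L$ gives the last two entries of $m(V)$. The first entry comes from \eqref{eq:mvt}.
\end{proof}

The two terms in Lemma~\ref{lem:large} play different roles, so we separate them. Set
\[h(p)=\max\left(\frac14-\frac1{2p},\ \frac38-\frac5{4p},\ \frac12-\frac3p\right).\]

\begin{lemma}\label{lem:split}
Let $F$ be a block of length $N$, and let $T\geq1$ and $p>2$. On $[-T,T]$ we can write $F=G+H$, where $G$ and $H$ are restrictions of $F$ to complementary sets, in such a way that
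\[\int_{-T}^T|G(t)|^2\,dt\ll N\|F\|^2\qquad\text{and}\qquad\|H\|_{p,T}\ll N^{h(p)+\varepsilon}\|F\|.\]
If $T\leq N$, then we can take $H=0$.
\end{lemma}

\begin{proof}
The case $T\leq N$ is \eqref{eq:mvt}, so assume that $T>N$ and $\|F\|=1$. Choose $V_0$ with $Tm(V_0)=N$, and let $G$ be the restriction of $F$ to the set where $|F|>V_0$. The first estimate follows from Lemma~\ref{lem:large}. We have $|H|\leq\min(V_0,2N^{1/2})$, and $N\leq Tm(V)$ for $V\leq V_0$. The same lemma therefore gives
\[\int_{-T}^T|H|^p\,dt=(p-2)\int_0^\infty V^{p-3}\int_{\{|H|>V\}}|H|^2\,dt\,dV\ll T\int_0^{2N^{1/2}}V^{p-2}m(V)\,\frac{dV}V.\]
The range $V\leq N^{1/4}$ contributes $O(N^{(p-2)/4})$ to the last integral. On the remaining range, $V^{p-2}m(V)$ is largest at one of the points $N^{1/4}$, $N^{3/8}$, and $2N^{1/2}$, and its values there are $O(N^{ph(p)})$.
\end{proof}

We can now insert the growth assumption.

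\begin{lemma}\label{lem:key}
Let $f$ in $\OO_\beta$ satisfy \eqref{eq:bigO}, and let $p>2$ and $\sigma\geq B(p,\beta)$. Then \eqref{eq:tail} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma>h(p)$;
\item[(ii)] $p\leq4$ and $\sigma>(2-\frac4p)\frac{\beta}{1+2\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting \eqref{eq:bigO} in \eqref{eq:mellin} and letting $\kappa\to0^+$, we get
\begin{equation}\label{eq:sup}
F_N(t)\ll T^\beta,\qquad|t|\leq T.
\end{equation}
Write $F_N=G_N+H_N$ as in Lemma~\ref{lem:split}. We verify \eqref{eq:tail} for the two parts separately.

For the first part, put $q=\max(p,2+\frac1\beta)$ and $b=B(p,\beta)=\frac12-\frac1{2q\beta}$. Then $0<b<\frac12$ and
\begin{equation}\label{eq:exponents}
q\beta(1-2b)=1,\qquad2bq=q-\frac1\beta\geq2.
\end{equation}
The function $M(t)=\sup_{N>K}N^{-1/2}|G_N(t)|$ satisfies
\[M(t)\ll1\qquad\text{and}\qquad\int_{-T}^TM(t)^2\,dt\ll\sum_{N>K}\|F_N\|^2.\]
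In the manner of Hedberg \cite{Hedberg}, we split the sum over $N$ at the point where the bounds $T^\beta$ and $N^{1/2}M(t)$ agree. Summing two geometric series, we obtain
\[\sum_{N>K}N^{-\sigma}|G_N(t)|\ll\sum_NN^{-b}\min\big(T^\beta,N^{1/2}M(t)\big)\ll T^{\beta(1-2b)}M(t)^{2b}.\]
By \eqref{eq:exponents}, the $q$th power of the right-hand side is $O(TM(t)^2)$. Consequently,
\[\Big\|\sum_{N>K}N^{-\sigma}|G_N|\Big\|_{q,T}^q\ll\sum_{N>K}\|F_N\|^2,\]
which tends to $0$ as $K\to\infty$. This is enough, because $p\leq q$.

For the second part, it suffices to prove that $\|H_N\|_{p,T}\ll N^\kappa$ for some $\kappa<\sigma$. In case (i) this is contained in Lemma~\ref{lem:split}. In case (ii) we may assume that $T>N$, so that $\|F_N\|_{2,T}\ll1$. Using either \eqref{eq:sup}, or \eqref{eq:mvt} for $F_N^2$, we find that
\[\|F_N\|_{4,T}^4\ll\min\left(T^{2\beta},\,N^\varepsilon\Big(1+\frac{N^2}T\Big)\right)\ll N^{\frac{4\beta}{1+2\beta}+\varepsilon}.\]
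Here the first entry is used if $T\leq N^{2/(1+2\beta)}$, and the second otherwise. H\"older's inequality between the exponents $2$ and $4$ now gives
\[\|H_N\|_{p,T}\leq\|F_N\|_{p,T}\ll N^{(2-\frac4p)\frac{\beta}{1+2\beta}+\varepsilon}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
We combine Lemmas~\ref{lem:criterion} and~\ref{lem:key}. If $2<p<4$, then case (ii) applies for every $\sigma\geq B(p,\beta)$. Taking $p$ slightly larger than $2$ also covers all exponents in $(0,2]$, since $B(\cdot,\beta)$ is constant on $(0,2+\frac1\beta]$. Next, we have $h(p)\leq\frac16$ for $p\leq6$ and $h(p)\leq\frac12-\frac2p$ for $p\geq6$. Thus $h(p)\leq B(p,\frac14)$. Since $B$ is strictly increasing in $\beta$, case (i) applies whenever $\beta>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:order}, the function $f(s+\varepsilon)$ satisfies \eqref{eq:bigO} with $\beta+\varepsilon$ in place of $\beta$. If $\beta\geq\frac14$ or $p<4$, then Theorem~\ref{thm:endpoint} gives $\sigma_p(f)\leq\varepsilon+B(p,\beta+\varepsilon)$. For $p=4$, the same bound follows from case (ii) of Lemma~\ref{lem:key}. Now let $\varepsilon\to0$.
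\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $p>4$. Translating as in the previous proof and using case (i) of Lemma~\ref{lem:key}, we get
\begin{equation}\label{eq:general}
\sigma_p(f)\leq\max\big(B(p,\beta),h(p)\big).
\end{equation}
If $p\leq\frac{2+4\beta}{1-2\beta}$, then $p<6$ and $h(p)=\frac14-\frac1{2p}\leq\frac{\beta}{1+2\beta}$, so \eqref{eq:main} follows.

Suppose next that $p\geq\frac1\beta+2k$, where $k=\lceil\frac1{4\beta}\rceil$. By the divisor bound, $g(s)=f(s+\varepsilon)^k$ is in $\OO_{k\beta}$. The formula \eqref{eq:mvf} for $g$ with exponent $p/k$ at $\sigma$ is the same as the formula for $f$ with exponent $p$ at $\sigma+\varepsilon$. Since $k\beta\geq\frac14$ and $\frac pk\geq2+\frac1{k\beta}$, Theorem~\ref{thm:main} gives
\[\sigma_p(f)\leq\varepsilon+B\Big(\frac pk,k\beta\Big)=\varepsilon+\frac12-\frac1{2p\beta}.\]

Suppose finally that $p\geq\frac4\beta-10$. If $\beta\geq\frac16$, then each entry of $h(p)$ is at most $\frac12-\frac1{2p\beta}$, and we use \eqref{eq:general}. If $\beta<\frac16$, then $\frac4\beta-10\geq\frac3{2\beta}+2\geq\frac1\beta+2k$, and we are in the previous case.
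\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:threshold}}\label{sec:lower}
We construct three families of Dirichlet polynomials and let Baire's theorem produce the series. Random signs and category arguments have a long history in this subject (see \cite{KQ,Queffelec}). The device of translating a polynomial vertically, which all three families share, is used in the proof of \cite[Theorem~6]{BK26}.

Fix $\beta>0$ and $-\frac12<\theta\leq\frac12$. Let $X$ be the Banach space of those $f$ in $\HH^2$ that continue analytically to $\mathbb{C}_0$ and for which
\[\|f\|_X=\|f\|_{\HH^2}+\sup_{s\in\mathbb{C}_0}\frac{|f(s)|}{|1+s|^\beta}+\sup_{x\geq1}\Big|\sum_{n\leq x}a_nn^{-\theta}\Big|\]
is finite. Every $f$ in $X$ satisfies \eqref{eq:bigO} and $\sigmac(f)\leq\theta$. For a Dirichlet polynomial, the maximum principle allows us to take the first supremum over the imaginary axis. If $\theta=\frac12$ and the polynomial is supported on $N\leq n\leq CN$, then the third term is $O_C(\|f\|_{\HH^2})$ by the Cauchy--Schwarz inequality.

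We call an affine function $\ell$ \emph{attainable} if, whenever $0<p<\infty$ and $0<\sigma<\ell(1/p)$, there is no constant $C$ such that
\begin{equation}\label{eq:uniform}
\|f(\sigma+i\cdot)\|_{p,T}\leq C\|f\|_X\qquad\text{for all $f$ in $X$ and all $T\geq1$.}
\end{equation}
A pointwise limit of attainable functions is clearly attainable.

\begin{lemma}\label{lem:baire}
There is an $f$ in $X$ such that $\sigma_p(f)\geq\ell(1/p)$ for every attainable $\ell$ and every $0<p<\infty$.
\end{lemma}

\begin{proof}
Let $(q,\sigma)$ be a pair of positive rationals for which \eqref{eq:uniform}, with exponent $q$, fails for every $C$. The sets
\[\Big\{f\in X:\sup_{T\geq1}\|f(\sigma+i\cdot)\|_{q,T}\leq m\Big\},\qquad m=1,2,3,\ldots,\]
are closed. None of them contains a ball, since the (quasi-)triangle inequality would then give \eqref{eq:uniform}. By Baire's theorem, some $f$ lies outside all these sets, for all such pairs.

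Now let $\ell$ be attainable and let $\sigma$ be rational with $0<\sigma<\ell(1/p)$. Choose a rational $q<p$ with $\sigma<\ell(1/q)$. The $q$th means of $f$ at $\sigma$ are unbounded, and hence so are the $p$th means. Therefore $\sigma_p(f)\geq\sigma$.
\end{proof}

Two standard estimates will be needed (see \cite[Theorems~2.1 and~2.2]{GK}). Consider a sum $\sum e^{2\pi i\phi(n)}$ over an interval of length $L$. If $\phi'$ is monotone and stays at distance at least $\delta$ from the integers, then the sum is $O(\delta^{-1})$. This is the Kusmin--Landau inequality. If $|\phi''|\asymp\delta$, then the sum is $O(L\delta^{1/2}+\delta^{-1/2})$. This is the second derivative test.

Our first polynomials have length $N$ and spread their mass over an interval of length about $N^\rho$ at height $N^\lambda$.

\begin{lemma}\label{lem:random}
Suppose that
\begin{equation}\label{eq:pairs}
0\leq\rho\leq\lambda\leq1,\qquad\lambda\geq\frac12-\theta,\qquad\rho+2\beta\lambda\geq1.
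\end{equation}
Then $\ell_{\rho,\lambda}(x)=\frac{1-\rho}2-(\lambda-\rho)x$ is attainable.
\end{lemma}

\begin{proof}
The set defined by \eqref{eq:pairs} is convex and contains pairs with $\rho<\lambda<1$. Such pairs are therefore dense in it, and it is enough to treat them. For large $N$, put $T=N^\lambda$, $R=\lceil N^\rho\rceil$, and $D=N/R$. Fix a nonzero smooth function $\psi\geq0$ supported in $(0,1)$, and define
\[Q_j(s)=N^{-1/2}\sum_n\psi\Big(\frac nD-j\Big)n^{iT-s},\qquad P(s)=\sum_{j=R}^{2R-1}\xi_jQ_j(s),\]
where the $\xi_j$ are independent random signs. The $Q_j$ have disjoint supports in $[N,2N]$, so $\|P\|_{\HH^2}\ll1$.

We first claim that, for fixed real $\sigma$,
\begin{equation}\label{eq:negligible}
Q_j(\sigma+it)\ll N^{-1},\qquad|t|\leq T/2.
\end{equation}
Indeed, Poisson summation gives
\[|Q_j(\sigma+it)|\leq N^{-1/2}D^{1-\sigma}\sum_{m\in\mathbb{Z}}\left|\int_0^1\psi(y)(j+y)^{-\sigma}e^{i\phi_m(y)}\,dy\right|,\]
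where $\phi_m(y)=(T-t)\log(j+y)-2\pi mDy$. Since $T=o(N)$, we have $|\phi_m'|\gg(1+|m|)T/R$, while the higher derivatives of $\phi_m$ are $O(T/R)$. As $T/R\gg N^{\lambda-\rho}$, repeated integration by parts proves \eqref{eq:negligible}.

A partial sum of $P$ at $s=\theta$ consists of at most $R$ complete terms $\xi_jQ_j(\theta)$ and one incomplete term. The former contribute $O(1)$ by \eqref{eq:negligible}. By the Kusmin--Landau inequality and partial summation, the latter is $O(N^{1/2-\theta}/T)$, which is $O(1)$ by \eqref{eq:pairs}.

We turn to the imaginary axis. For $|t|\leq T/2$ we have $P(it)\ll1$ by \eqref{eq:negligible}. For $|t|\geq U=N^{1/(2\beta)}$ we have $P(it)\ll N^{1/2}\leq|t|^\beta$. Since $Q_j(it)\ll N^{1/2}/R$, Khinchin's inequality gives $\mathbb{E}|P(it)|^q\ll_q(N/R)^{q/2}$ for all $t$ and $q$. The derivative of $P(it)$ is $O(N^{1/2}\log N)$, so the supremum of $|P(it)|$ over $[-U,U]$ is within $O(1)$ of its maximum over $O(NU)$ equally spaced points. Taking $q$ large, we conclude that
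\[\Big(\mathbb{E}\sup_{|t|\leq U}|P(it)|^p\Big)^{1/p}\ll N^\varepsilon\Big(\frac NR\Big)^{1/2}\leq N^\varepsilon T^\beta,\]
where we used \eqref{eq:pairs} again. Altogether, $\mathbb{E}\|P\|_X^p\ll N^\varepsilon$ for every $\varepsilon>0$.

If $|t-T|\leq R$, then the argument of $n^{i(T-t)}$ varies by at most $1$ on the support of $Q_j$, so $|Q_j(\sigma+it)|\gg N^{1/2-\sigma}/R$. The lower bound in Khinchin's inequality now yields
\[\mathbb{E}\|P(\sigma+i\cdot)\|_{p,2T}^p\gg\frac RT\left(\frac{N^{1/2-\sigma}}{R^{1/2}}\right)^p\gg N^{p(\ell_{\rho,\lambda}(1/p)-\sigma)}.\]
Letting $N\to\infty$, we see that \eqref{eq:uniform} is impossible when $\sigma<\ell_{\rho,\lambda}(1/p)$.
\end{proof}

Our second polynomials have a peak of the largest possible size. When $\beta<\frac12$, the peak must lie at a height exceeding the length of the polynomial, which Lemma~\ref{lem:random} does not allow. We select the height by averaging.

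\begin{lemma}\label{lem:peak}
If $\theta=\frac12$, then $\ell(x)=\frac12-\frac x{2\beta}$ is attainable.
\end{lemma}

\begin{proof}
Fix positive integers $j$ and $k$ with $\gamma=2j\beta/k>1$. For a large integer $N$, let $Y(u)=N^{-1/2}\sum_{N<n\leq2N}n^{iu}$. By \eqref{eq:mvt}, the average of $|Y|^{2j}$ over any interval of length $N^j$ is $O(N^\varepsilon)$. Fubini's theorem therefore provides $T$ in $[N^j,2N^j]$ such that
\[\int_{-\infty}^\infty\frac{|Y(T-u)|^{2j}}{(1+|u|)^\gamma}\,du\ll N^\varepsilon.\]
The frequencies of $Y^j$ lie in an interval of length $j\log2$, so $Y^j$ is reproduced by convolution with a modulation of a fixed Schwartz function. By the Cauchy--Schwarz inequality and $1+|u|\leq(1+|t|)(1+|u-t|)$, it follows that
\[|Y(T-t)|^{2j}\ll\int_{-\infty}^\infty\frac{|Y(T-u)|^{2j}}{(1+|u-t|)^\gamma}\,du\ll N^\varepsilon(1+|t|)^\gamma.\]
Now set
\[P(s)=\Big(N^{-1/2}\sum_{N<n\leq2N}n^{iT-s}\Big)^k.\]
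We have shown that $P(it)\ll N^\varepsilon(1+|t|)^\beta$ for every $\varepsilon>0$. Together with \eqref{eq:mvt}, this gives $\|P\|_X\ll N^\varepsilon$.

If $|t-T|\leq1$, then the argument of $n^{i(T-t)}$ varies by at most $\log2$ in the sum, so $|P(\sigma+it)|\gg N^{k(1/2-\sigma)}$. Hence
\[\|P(\sigma+i\cdot)\|_{p,2T}\gg N^{k(\frac12-\frac j{kp}-\sigma)}.\]
Thus $\frac12-\frac jkx$ is attainable, and we let $\frac jk$ decrease to $\frac1{2\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\theta=\frac12$. Lemma~\ref{lem:random} with $\rho=\lambda=\frac1{1+2\beta}$ shows that the constant function $\frac{\beta}{1+2\beta}$ is attainable. The result follows from this, Lemma~\ref{lem:peak}, and Lemma~\ref{lem:baire}.
\end{proof}

The third family is our modification of Bourgain's example.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $\theta=\frac12$ and put $\lambda=\frac{2-2\beta}{1+2\beta}$. The assumption $\beta<\frac14$ says exactly that $\lambda>1$. For a large integer $N$, let $T$ be an odd multiple of $\pi N$ nearest to $N^\lambda$, and let $L=\lceil N^{2\beta\lambda}\rceil$. Then $L\leq N$ and
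\begin{equation}\label{eq:sizes}
L\asymp T^{2\beta},\qquad TL\asymp N^{2-2\beta},\qquad N+\frac{N^2}{L^2}=o(T).
\end{equation}
Consider
\[P(s)=L^{-1/2}\sum_{N<n\leq N+L}n^{iT-s},\]
which has $\|P\|_{\HH^2}=1$. We estimate $P(it)$ in three ranges, using the phase $\phi(x)=\frac{T-t}{2\pi}\log x$ on $[N,N+L]$.

If $|t|\leq N$, then
\[\phi'(x)=\frac T{2\pi N}-\frac t{2\pi x}+O\Big(\frac{TL}{N^2}\Big).\]
The first term is in $\frac12+\mathbb{Z}$, the second has modulus at most $\frac1{2\pi}$, and the third tends to $0$. The Kusmin--Landau inequality gives $P(it)\ll1$. If $N\leq|t|\leq T/2$, then $|\phi''|\asymp T/N^2$. The second derivative test and \eqref{eq:sizes} give
\[P(it)\ll\frac{(TL)^{1/2}}N+\frac N{(TL)^{1/2}}\ll N^\beta\leq|t|^\beta.\]
If $|t|\geq T/2$, then $|P(it)|\leq L^{1/2}\ll|t|^\beta$. We conclude that $\|P\|_X\ll1$.

To find the large values, let $t=T-2\pi Nm-u$, where $m$ is an integer and
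\[0\leq m\leq\frac N{10L^2},\qquad0\leq u\leq\frac N{2L}.\]
These $t$ form a set of measure at least $N^2/(20L^3)$, which lies in $[0,T]$ by \eqref{eq:sizes}. For $1\leq r\leq L$ we have
\[\left|(T-t)\log\Big(1+\frac rN\Big)-2\pi mr\right|\leq\frac{\pi mL^2}N+\frac{uL}N<1.\]
The arguments of all terms of $P(\sigma+it)$ are thus within $1$ of a common value modulo $2\pi$, and so $|P(\sigma+it)|\gg N^{-\sigma}L^{1/2}$. It follows that
\[\|P(\sigma+i\cdot)\|_{p,T}\gg N^{-\sigma}L^{1/2}\left(\frac{N^2}{TL^3}\right)^{1/p}\gg N^{\ell(1/p)-\sigma},\]
where
\[\ell(x)=\beta\lambda-(\lambda+6\beta\lambda-2)x=\frac{\beta}{1+2\beta}\big(1+(1-2\beta)(1-6x)\big).\]
Hence $\ell$ is attainable, and Lemma~\ref{lem:baire} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:joint}}\label{sec:joint}
The one missing ingredient is a convexity property of a classical kind (compare \cite[\S7.8]{Titchmarsh}). It is easily read off from the blocks of Section~\ref{sec:upper}.

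\begin{lemma}\label{lem:convex}
Let $f$ be in $\OO_\beta$. Put $\varphi(0)=\frac12$ and $\varphi(x)=\sigma_{1/x}(f)$ for $0<x\leq\frac12$. Then $\varphi$ is convex and nonincreasing. Moreover, $\sigma_p(f)\leq\sigma_2(f)$ for $0<p\leq2$.
\end{lemma}

\begin{proof}
Let $2\leq r<\infty$ and $\kappa>\sigma_r(f)$. The means $\|f(\kappa+i\cdot)\|_{r,T}$ are bounded for $T\geq1$, and so $\|f(\kappa+iy+i\cdot)\|_{r,T}\ll1+|y|$. Minkowski's inequality in \eqref{eq:mellin} then gives $\|F_N\|_{r,T}\ll N^\kappa$, whichever $\sigma>0$ is used to define $F_N$. Together with $F_N(t)\ll N^{1/2}$, this shows that
\[\|F_N\|_{1/x,T}\ll N^{\varphi(x)+\varepsilon},\qquad0\leq x\leq\tfrac12.\]
Conversely, suppose that $p\geq2$ and $\kappa\geq0$, and that $\|F_N\|_{p,T}\ll N^{\kappa+\varepsilon}$ for every choice of $\sigma$ and $\varepsilon$. Then \eqref{eq:tail} holds for $\sigma>\kappa$, so Lemma~\ref{lem:criterion} gives $\sigma_q(f)\leq\kappa$ for all $0<q\leq p$. Each assertion now follows from H\"older's inequality.
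\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Put $b=\frac{\beta}{1+2\beta}$ and $\tau=\max(\frac1{1+2\beta},\frac12-\theta)$. Then $0<\tau<1$ and
\[\Phi(x)=\min\left(b,\frac{1+2\theta}4\right)=\frac{1-\tau}2,\qquad x\geq\frac12.\]

For $p\leq2$, part (a) follows from Theorem~\ref{thm:main}, \eqref{eq:landau}, and the last assertion of Lemma~\ref{lem:convex}. Suppose that $\beta\geq\frac14$ and $p>2$. Extend the function $\varphi$ of Lemma~\ref{lem:convex} to be constant on $[\frac12,\infty)$. It remains convex and nonincreasing. It also satisfies the conditions \eqref{eq:Phi}: the second by Theorem~\ref{thm:main} with exponent $1/b=2+\frac1\beta$, and the third by \eqref{eq:landau}. Hence $\varphi\leq\Phi$, which proves (a).

For (b), we take the function $f$ from Lemma~\ref{lem:baire}. It is enough to find, for each relevant $x=1/p$, a pair satisfying \eqref{eq:pairs} with $\Phi(x)\leq\ell_{\rho,\lambda}(x)$. For $x\geq\frac12$ we use $(\rho,\lambda)=(\tau,\tau)$. For smaller $x$ we use that a convex function lies below its chords.

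If $2\beta\tau\geq1$, then the pair $(0,\tau)$ satisfies \eqref{eq:pairs}. The graph of $\ell_{0,\tau}$ joins $(0,\frac12)$ to $(\frac12,\frac{1-\tau}2)$, so $\Phi\leq\ell_{0,\tau}$ on $[0,\frac12]$, and we are done.

If $2\beta\tau<1$, then the pair $(1-2\beta\tau,\tau)$ satisfies \eqref{eq:pairs}. The corresponding graph joins $(b,b)$ to $(\frac12,\frac{1-\tau}2)$, which settles the range $2\leq p\leq2+\frac1\beta$. If in addition $\beta\geq\frac12$, then the pair $(0,\frac1{2\beta})$ also satisfies \eqref{eq:pairs}. Its graph joins $(0,\frac12)$ to $(b,b)$, which settles the range $p\geq2+\frac1\beta$.
\end{proof}

\end{document}
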